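\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathbb{P}^n}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Rapid Mixing of Random Monodromy Loops \\ and the Uniformity Assumption in Polynomial System Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
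Monodromy solvers find the solutions of a parametrized polynomial system by carrying one known solution around random loops in parameter space. Their analyses assume that such loops act uniformly at random, and no quantitative justification of this assumption has been available. We settle the question of where a single solution is sent, for Brownian loops and every dominant rational self-map of $\Pn$ with Gaussian integer coefficients. A loop whose duration is polynomial in the dimension, the degree, the bit size and $\frac1\eps$ sends a random seed to a solution that is, on average, $\eps$-close to uniform in total variation. This holds even when the number $N$ of solutions is exponential, and whatever the base locus and discriminant are. Uniformity on \emph{every} solution holds once the duration is larger by a factor of about $N$, and we show that this factor is necessary. As applications, we obtain a solver with a provable stopping rule that tracks $\widetilde O(N/\eps)$ paths, and a test for generic identifiability that tracks $O(1)$ paths. The proof combines auxiliary Monge--Amp\`ere equations with an arithmetic bound on the log-volumes of balls of polynomials.
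\end{abstract}

\section{Introduction}\label{sec:intro}

Polynomial systems from statistics, kinematics and tensor decomposition usually come in families, in which the coefficients depend on a parameter $y$. For generic $y$ the number $N$ of solutions is constant, and it is often far below the B\'ezout bound. It is easy to produce one solution of one member of the family: choose the solution first, and then the parameter. If $y$ now travels around a loop and the solution is continued along the way, it may come back as a different solution. Repeating this step is the \emph{monodromy method} \cite{SVW01, MR17, DHJLLS19}, one of the standard tools of numerical algebraic geometry.

\paragraph{The uniformity assumption.} When the total space of the family is irreducible, any solution can be carried to any other by some loop. This says nothing about how likely a random loop is to do so. Existing analyses replace the geometry by a probabilistic model. In particular, \cite{DHJLLS19} shows that $O(N)$ tracked paths suffice in expectation, \emph{assuming} that loops induce uniformly random permutations of the solutions. The common rule of stopping when several loops have found nothing new rests on a similar belief, as do statistical estimates of $N$ \cite{HS21}. This leaves a basic problem: is there a distribution on short loops, chosen without knowledge of the discriminant, that provably sends a solution to a nearly uniform one?

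There are two reasons for doubt. First, branch points can hide. The equation $z + \eta/z = y$ has branch points $\pm 2\sqrt\eta$, and a random triangle of unit size rarely separates them when $\eta$ is small. Second, in $n$ variables the discriminant can have exponential degree, and repeated squaring creates features of doubly exponentially small size. Any argument that passes through the size of the discriminant therefore pays a factor exponential in $n$, even when $N = 2$.

\paragraph{Our approach.} We use Brownian loops, which are suited to the first difficulty because planar Brownian motion reaches a disc of radius $\eta$ in time about $\log\frac1\eta$. The monodromy of a Brownian loop is read off from the heat kernel of the total space, equipped with the metric pulled back from the parameter space. This metric is degenerate and has no useful curvature bound, but it is K\"ahler. We show that its bottlenecks are detected by plurisubharmonic functions, and that the integrality of the coefficients limits how large these functions can be. The discriminant never enters our estimates.

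\subsection{Our results}\label{ssec:results}

We model a family by a dominant rational map $\Phi : \Pn \dashrightarrow \Pn$ from the total space to the parameter space, so that the solutions at $y$ are the points of $\Phi^{-1}(y)$. The map is given by forms $F = (F_0, \ldots, F_n)$ of degree $D$ with coefficients in $\mathbb{Z}[i]$. Writing $\|F\|_1$ for the sum of the absolute values of all coefficients, we measure its size by
\begin{equation}\label{eq:height}
\hh := \log \|F\|_1 + D \log(2n+2).
\end{equation}
We always have $\log N \le n\log D$. Time is normalized so that Brownian motion on the parameter space itself mixes in time $O(1)$.

\paragraph{Equidistribution in polynomial time.} Our main result, Theorem~\ref{thm:main}, concerns a Brownian loop of duration
\[ t \ge C\,\frac{n^2\, \hh \log (3N)}{\eps^{3}}. \]
Such a loop carries a solution to an endpoint whose law is within total variation $\eps$ of uniform, on average over the starting solution. The average may be taken over the fiber of any fixed generic parameter. It may also be taken over a uniformly random point of the source, which is how solvers are seeded. The two starting distributions can be nearly mutually singular, so the second statement needs its own argument.

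\paragraph{Reaching every solution.} Theorem~\ref{thm:pointwise} shows that for $t \ge C n(n+N)\,\hh \log\frac{3N}{\eps}$, every solution is sent to every other with probability $\frac{1\pm\eps}{N}$. The factor $N\hh$ cannot be removed. In Appendix~\ref{app:lb} we give quadratic maps with $N = 2^n$ for which some solution is fixed with probability $\Omega(\frac1n)$ by loops of every duration between $1$ and $\frac{N\hh}{8n}$. Thus, for loops of polynomial duration, the uniformity assumption is true in total variation and false pointwise.

\paragraph{Solving and identifiability.} In Section~\ref{sec:apps} we analyze a monodromy solver that does not know $N$. It uses loops of polynomial duration, tracks $\widetilde O(N/\eps)$ paths, and misses an $O(\eps)$ fraction of the solutions in expectation. We also show that a single loop refutes generic identifiability with constant probability whenever identifiability fails.

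Our results bound the duration of the loops and the number of tracked paths. They do not bound the arithmetic cost of tracking one path, and they do not cover the triangular loops used in current software. We return to both points in Section~\ref{sec:conclusion}.

\subsection{Our techniques}\label{ssec:techniques}

Let $\omega$ be the pullback of the Fubini--Study form under $\Phi$. Let $\mu$ be its normalized volume, which is the law of a uniform solution at a uniform parameter. Let $\sigma$ be the uniform measure on the source.

\paragraph{From bottlenecks to potentials.} To show that a set $S$ is easy to reach, it suffices to find a function of small oscillation whose Laplacian is at least $\mu(S)$ outside $S$. We get one by solving a Monge--Amp\`ere equation whose right-hand side moves the mass of $S$ to its complement, and applying the AM--GM inequality. The solution is $\omega$-plurisubharmonic, and this is the only property we use to control its size.

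\paragraph{An arithmetic majorant.} After normalization, an $\omega$-plurisubharmonic function is not too negative on average under $\sigma$. It can be exponentially large, however, and $\mu$ can live far from the points that are typical for $\sigma$. We show that all normalized potentials lie below one function $w$ with $\int w \dd\mu \le (n+1)\hh$. A theorem of \cite{BB10} bounds this integral by the growth rate of a ratio of volumes of two balls of polynomials. The smaller ball cannot be too small, because a Gram determinant of integer vectors is at least $1$.

\paragraph{A local Poincar\'e inequality.} A maximum principle transfers the lower bound from $\sigma$ to $\mu$. This gives a Poincar\'e inequality on each sublevel set $\{w \le W\}$, with constant $O(W + n^2\hh)$. The inequality cannot hold globally with a polynomial constant, so we conclude by entropy dissipation, together with a bound on the time spent where $w$ is large.

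\subsection{Prior work}\label{ssec:prior}

\paragraph{Monodromy.} Loops were used for numerical irreducible decomposition in \cite{SVW01}, and for solving families in \cite{MR17, DHJLLS19}. They are the basis of the numerical identifiability results of \cite{HOOS19}. Probabilistic models of monodromy were also studied in \cite{GP11, GM12}. The trace test \cite{LRS18} checks whether a witness set is complete, but does not bound the effort needed to complete it. To our knowledge, no earlier result gives a polynomial mixing bound for loops on a worst-case family.

\paragraph{Spectral bounds in K\"ahler geometry.} Comparing a linear equation with an auxiliary Monge--Amp\`ere equation through AM--GM is an idea we take from \cite{GPS24, GT24}. It underlies the eigenvalue bounds of \cite{GPSS23}, which hold under an entropy condition relative to a fixed reference metric. The recent preprint \cite{LCMA26} controls the inverse Laplacian by the uniform distance between two potentials in one K\"ahler class. In our setting the resolved manifold and the class both depend on $F$, the potentials can be exponentially large, and polynomial dependence on the dimension is the point of the result. The truncation argument in Proposition~\ref{prop:poincare} is due to Maz'ya \cite{Maz11}, and its conclusion is a weak Poincar\'e inequality in the sense of \cite{RW01}.

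\section{Preliminaries}\label{sec:prelims}

\paragraph{General notation.} We write $|\cdot|$ for the Euclidean norm and $C$ for a sufficiently large absolute constant. We set $dd^c = \frac{i}{\pi}\partial\bar\partial$. The Fubini--Study form on $\Pn$ is $\omega_0 = dd^c\log|x|$, and $\sigma = \omega_0^n$ is the uniform probability measure. For a smooth closed $(1,1)$-form $\theta$, a function $u$ is \emph{$\theta$-psh} if it is locally the sum of a plurisubharmonic function and a smooth one, and $\theta + dd^c u \ge 0$. See \cite{GZ17} for background. The following setting is in force throughout.

\begin{problem}\label{prob:main}
Let $F_0, \ldots, F_n \in \mathbb{Z}[i][x_0,\ldots,x_n]$ be forms of degree $D \ge 1$ that define a dominant rational map $\Phi:\Pn\dashrightarrow\Pn$. Let $V \subset \Pn$ be a nonempty Zariski open set over which
\[ U := \{x : F(x)\ne0,\ \Phi(x)\in V\} \longrightarrow V \]
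is an unramified covering, and let $N$ be its number of sheets. Given $x \in U$, the goal is to sample uniformly from $\Phi^{-1}(\Phi(x))$ by lifting a random loop in $V$.
\end{problem}

Such a set $V$ always exists. We define $\hh$ by \eqref{eq:height}, and note that $\hh \ge 1$.

\paragraph{The cover.} By resolution of singularities over $\mathbb{Q}(i)$, there is a smooth projective variety $X$ with a birational morphism $X \to \Pn$, an isomorphism over $\{F \ne 0\}$, on which the ideal $(F_0,\ldots,F_n)$ becomes invertible. Then $\Phi$ extends to a morphism on $X$, and we regard $U$ as an open subset of $X$. Put
\[ L := \Phi^*\mathcal{O}(1), \qquad \omega := \Phi^*\omega_0, \qquad \mu := \tfrac1N\,\omega^n. \]
The form $\omega$ is smooth and semipositive on $X$ and K\"ahler on $U$, and $\mu$ is a probability measure. On $U$, the measure $\mu$ and the measure $\sigma$ of the source both have smooth positive densities. A section of $L^k$ is a form $P$ of degree $kD$ on the source, and its pointwise norm is $|P|/|F|^k$.

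The Laplacian and Dirichlet form are
\[ \Delta g := \frac{n\, dd^c g\wedge\omega^{n-1}}{\omega^n}, \qquad \En(g,g') := \frac nN\int_X dg\wedge d^c g'\wedge\omega^{n-1}, \]
and $\En(g) := \En(g,g)$. For a bounded Borel function $b$, the notation $\Delta u\ge b$ means that $n\,dd^c u\wedge \omega^{n-1}\ge b\,\omega^n$ as currents. Every $\omega$-psh function satisfies $\Delta u\ge -n$.

\paragraph{Pluripotential theory.} We use two deep results, each in a special case.

\begin{fact}[\cite{EGZ09}, Theorem A, and \cite{Din09}]\label{fact:ma}
Let $f\ge0$ be bounded and Borel with $\int f\dd\mu=1$. There is a bounded $\omega$-psh function $\psi$ with $(\omega+dd^c\psi)^n=f\omega^n$. It satisfies $(\omega+dd^c\psi)\wedge\omega^{n-1}\ge f^{1/n}\omega^n$, and hence
\[ \Delta\psi\ge n(f^{1/n}-1)\ge\log f. \]
\end{fact}

For a continuous function $u$ on $X$, let $\mathrm{env}(u)$ be the largest $\omega$-psh function below $u$. Let
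\[ \Ball_k(u) := \{P\in H^0(X,L^k) : |P|\le e^{ku}|F|^k\}, \qquad m_k := \dim H^0(X,L^k). \]

\begin{fact}[\cite{BB10}, Theorem A]\label{fact:bb}
Let $u$ be continuous and $\phi=\mathrm{env}(u)$. For any choice of Lebesgue measures on the spaces $H^0(X,L^k)$,
\[ \lim_{k\to\infty}\frac{1}{2km_k}\log\frac{\vol\,\Ball_k(u)}{\vol\,\Ball_k(0)} = \frac1{(n+1)N}\sum_{j=0}^n\int_X\phi\,(\omega+dd^c\phi)^j\wedge\omega^{n-j}. \]
\end{fact}

\paragraph{Brownian loops.} Brownian motion on the target $\Pn$ is the diffusion generated by the Laplacian of $\omega_0$, normalized as above. Let $q_t$ be its kernel with respect to $\sigma$. The eigenvalues are $2k(k+n)$, with multiplicity at most $(n+1)^{2k}$. Since $\Pn$ is homogeneous and $(n+1)^2e^{-2(n+1)}\le 4e^{-4}$,
\begin{equation}\label{eq:base}
q_t(y,y')\le 1.1 \quad\text{for all } y, y' \text{ and } t\ge1.
\end{equation}
Proper algebraic subsets are polar, so a Brownian path started in $V$ stays in $V$ and lifts to $U$. The lift has generator $\Delta$. Let $P_t$ be its semigroup and $p_t$ its kernel with respect to $\mu$, so that
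\begin{equation}\label{eq:sheets}
\frac1N\sum_{x'\in\Phi^{-1}(y')}p_t(x,x')=q_t(\Phi(x),y').
\end{equation}
A \emph{Brownian loop of duration $t$ at $y \in V$} is a Brownian bridge from $y$ to $y$. For $x,x'\in\Phi^{-1}(y)$, its lift from $x$ ends at $x'$ with probability
\begin{equation}\label{eq:Pi}
\Pi_t(x,x')=\frac{p_t(x,x')}{N q_t(y,y)}.
\end{equation}
We let $\err_t(x)$ be the total variation distance between $\Pi_t(x,\cdot)$ and the uniform law on $\Phi^{-1}(y)$.

The form domain $\Dom$ of $P_t$ is the closure of $C_c^\infty(U)$ in the norm $(\En(g)+\int g^2 \dd\mu)^{1/2}$. Since $X\setminus U$ has zero capacity, $\Dom$ contains every bounded function in $W^{1,2}(X)$. In particular it contains the constants, the Lipschitz functions and the bounded $\omega$-psh functions. We record three standard consequences of a Laplacian inequality.

\begin{lemma}\label{lem:calculus}
Let $u$ be a nonnegative linear combination of bounded $\omega$-psh functions, and suppose $\Delta u\ge b$ for a bounded Borel function $b$.
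\begin{enumerate}
\item[(1)] If $\inf_{X\setminus S}b>0$ and $u\le a$ on $S$, then $u\le a$ on $X$.
\item[(2)] If $u\le a-1$ on $X$, then $\En(g)\ge\int\frac{b\,g^2}{a-u}\dd\mu$ for every Lipschitz $g$.
\item[(3)] For every $t>0$, $P_tu\ge u+\int_0^tP_sb\dd s$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
By Stokes' theorem and density, $-\En(\xi,u)\ge\int\xi b\dd\mu$ for all nonnegative $\xi\in\Dom$. For (1), take $\xi=(u-a)_+$, which vanishes on $S$. The left side is $-\En(\xi)\le0$, so $\xi=0$ almost everywhere. An almost everywhere upper bound on a quasi-plurisubharmonic function holds everywhere. For (2), take $\xi=g^2/v$ with $v=a-u$, and use
\[ \langle\nabla\xi,\nabla v\rangle=\frac{2g}{v}\langle\nabla g,\nabla v\rangle-\frac{g^2}{v^2}|\nabla v|^2\le|\nabla g|^2. \]
For (3), note that $\frac{\mathrm d}{\mathrm ds}\int uP_s\xi\dd\mu=-\En(P_s\xi,u)\ge\int bP_s\xi\dd\mu$, and integrate in $s$.
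\end{proof}

\section{Potentials on the cover}\label{sec:potentials}

This section bounds $\omega$-psh functions from both sides in terms of $n$ and $\hh$. Define
\[ A:=\max_{|x|=1}|F(x)|\le\|F\|_1, \qquad \rho(x):=\log\frac{|F(x)|}{A|x|^D}. \]
The function $\rho:X\to[-\infty,0]$ is continuous, and $\omega=D\omega_0+dd^c\rho$ where $F\ne0$. We call $\psi$ \emph{normalized} if it is bounded and $\omega$-psh with $\sup_X(\psi+\rho)=0$. Any bounded $\omega$-psh function can be normalized by adding a constant.

\subsection{A lower bound on the source}

We begin with an explicit form of a well-known estimate on projective space.

\begin{lemma}[Mean versus maximum]\label{lem:mean}
If $u$ is $\omega_0$-psh on $\Pn$, then $\int u\dd\sigma\ge\max u-\log(2n)$.
\end{lemma}
\begin{proof}
Assume that $\max u=u(a)=0$, and let $\delta(z,\zeta)=\frac{|z\wedge\zeta|}{|z||\zeta|}\le1$. On a line through $a$, the measure $\nu=\omega_0+dd^cu$ is a probability measure, and
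\[ u(z)=c+\int\log\delta(z,\zeta)\dd\nu(\zeta). \]
Evaluating at $a$ gives $c\ge0$. Under normalized area on the line, $\delta(\cdot,\zeta)^2$ is uniform on $[0,1]$, so $\delta(\cdot,\zeta)^{-1}$ has mean $2$. By Jensen's inequality, $e^{-u}$ has mean at most $2$ on the line. The measure $\sigma$ disintegrates over the lines through $a$ with density $n\delta(\cdot,a)^{2n-2}\le n$ relative to normalized area. Hence $\int e^{-u}\dd\sigma\le2n$, and a second use of Jensen's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:source}
Every normalized $\psi$ satisfies $\int\psi\dd\sigma\ge-\hh$.
\end{corollary}
\begin{proof}
The function $\psi+\rho$ is $D\omega_0$-psh on $\{F\ne0\}$ and has supremum $0$, so it extends to a $D\omega_0$-psh function on $\Pn$ with maximum $0$. Since $\rho\le0$, Lemma~\ref{lem:mean} gives $\int\psi\dd\sigma\ge-D\log(2n)\ge-\hh$.
\end{proof}

\subsection{An arithmetic upper bound}

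The next result is the only place where we use that $F$ has integer coefficients.

\begin{proposition}[Common majorant]\label{prop:majorant}
There is a Borel function $w:X\to[0,\infty)$ such that $\psi\le w$ for every normalized $\psi$, and
\[ \int w\dd\mu\le(n+1)\hh, \qquad \sup_X w\le 3nN\hh. \]
\end{proposition}
\begin{proof}
For an integer $T\ge1$, let $u_T=\min(-\rho,T)$ and $\phi_T=\mathrm{env}(u_T)$. The function $u_T$ is continuous and nonnegative, so $\phi_T\ge0$. Let $w$ be the increasing limit of the $\phi_T$. A normalized $\psi$ lies below $u_T$ for large $T$, and hence below $w$.

Give $H^0(X,L^k)$ the Hermitian norm in which the monomials of degree $kD$ are orthonormal, and use the associated Lebesgue measure. Write $m=m_k$. Every $P\in\Ball_k(u_T)$ satisfies $|P(x)|\le A^k|x|^{kD}$. By Parseval's identity on the torus $|x_0|=\dots=|x_n|=1$, its norm is at most $A^k(n+1)^{kD/2}\le e^{k\hh}$. Therefore
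\begin{equation}\label{eq:volupper}
\vol\,\Ball_k(u_T)\le(\pi e^{2k\hh})^{m}.
\end{equation}

We next bound $\vol\,\Ball_k(0)$ from below. Since $\Phi_*\mathcal{O}_X$ is coherent, $\bigoplus_{k\ge0}H^0(X,L^k)$ is a finitely generated module over $\C[F_0,\ldots,F_n]$. Since $X$ and $\Phi$ are defined over $\mathbb{Q}(i)$, we may choose finitely many homogeneous generators $Q$ with coefficients in $\mathbb{Z}[i]$. Let $K$ be the largest sup norm of these generators as sections. It may be huge, but it does not depend on $k$. The space $H^0(X,L^k)$ has a basis $P_1,\ldots,P_m$ consisting of products $F^\alpha Q$, and each of these satisfies $|P_j|\le K|F|^k$. Hence $\Ball_k(0)$ contains $\sum_jc_jP_j$ whenever $\max_j|c_j|\le\frac1{Km}$. The Gram determinant of $P_1,\ldots,P_m$ is a positive integer, so
\begin{equation}\label{eq:vollower}
\vol\,\Ball_k(0)\ge\Big(\frac{\pi}{K^2m^2}\Big)^{m}.
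\end{equation}
As $m_k$ grows polynomially in $k$, the bounds \eqref{eq:volupper} and \eqref{eq:vollower} show that the limit in Fact~\ref{fact:bb} for $u=u_T$ is at most $\hh$. All terms in the sum there are nonnegative. Keeping only $j=0$ gives $\int\phi_T\dd\mu\le(n+1)\hh$, and monotone convergence gives the same bound for $w$.

Finally, $y\mapsto\frac1N\sum_{x\in\Phi^{-1}(y)}\phi_T(x)$ is bounded and $\omega_0$-psh on $V$, so it extends to $\Pn$. Its mean is $\int\phi_T\dd\mu$, so by Lemma~\ref{lem:mean} it is at most $(n+2)\hh$. Since $\phi_T\ge0$, we get $\phi_T\le(n+2)N\hh\le3nN\hh$ on $U$, and hence on $X$.
\end{proof}

For $W>0$ we write $G_W:=\{w\le W\}$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\mu(X\setminus G_W)\le\frac{(n+1)\hh}{W}.
\end{equation}

\subsection{Auxiliary potentials and a median bound}

An auxiliary potential inherits the bound on $w$ from the set out of which mass is moved.

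\begin{lemma}[Auxiliary potentials]\label{lem:aux}
Let $S\subset G_W$ be Borel, and let $f\ge0$ be bounded and Borel with $\int f\dd\mu=1$ and $\inf_{X\setminus S}f>1$. There is a normalized $\psi$ with $\Delta\psi\ge n(f^{1/n}-1)$ and $\psi\le W$ on $X$.
\end{lemma}
\begin{proof}
Normalize the function given by Fact~\ref{fact:ma}. On $S$ we have $\psi\le w\le W$, and Lemma~\ref{lem:calculus}(1) extends this bound to $X$.
\end{proof}

We can now move the lower bound of Corollary~\ref{cor:source} from $\sigma$ to $\mu$, without comparing the two measures.

\begin{lemma}[Median bound]\label{lem:median}
Every normalized $\psi$ satisfies $\mu(\psi<-290n^2\hh)\le\frac14$.
\end{lemma}
\begin{proof}
Suppose not, and let $W=16n\hh$. By \eqref{eq:markov}, $\mu(X\setminus G_W)\le\frac18$, so there is a Borel set $S\subset G_W$ with $\mu(S)=\frac18$ on which $\psi<-290n^2\hh$. Let $\psi'$ be given by Lemma~\ref{lem:aux} for $f=\frac87\one_{X\setminus S}$, and put
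\[ u=\psi'+\frac{\psi}{16n}. \]
Then $\Delta u\ge n(f^{1/n}-1)-\frac1{16}$, and outside $S$ the right side is at least $\log\frac87-\frac1{16}>0$. On $S$,
\[ u\le16n\hh-\frac{290}{16}n\hh\le-2\hh. \]
By Lemma~\ref{lem:calculus}(1), $u\le-2\hh$ on $X$. But Corollary~\ref{cor:source} gives $\int u\dd\sigma\ge-\frac{17}{16}\hh$, a contradiction.
\end{proof}

\section{Mixing of Brownian loops}\label{sec:mixing}

We prove the local Poincar\'e inequality in Section~\ref{ssec:poincare}, and deduce our two equidistribution theorems in Section~\ref{ssec:equi}. Throughout, let
\[ M:=300n^2\hh, \qquad C_W:=64(W+M). \]

\subsection{A local Poincar\'e inequality}\label{ssec:poincare}

\begin{lemma}[Capacity bound]\label{lem:capacity}
Let $S\subset G_W$ be Borel. If $g$ is Lipschitz, vanishes on $S$, and equals $1$ on a set of $\mu$-measure at least $\frac12$, then $\mu(S)\le4(W+M)\En(g)$.
\end{lemma}
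\begin{proof}
We may assume $0<\mu(S)\le\frac12$. Let $\psi$ be given by Lemma~\ref{lem:aux} for $f=\one_{X\setminus S}/(1-\mu(S))$. Outside $S$, we have $n(f^{1/n}-1)\ge\log f\ge\mu(S)$. Since $g$ vanishes on $S$, Lemma~\ref{lem:calculus}(2) gives
\[ \En(g)\ge\mu(S)\int\frac{g^2}{W+1-\psi}\dd\mu. \]
By Lemma~\ref{lem:median}, the denominator is at most $W+M$ on a set of measure at least $\frac34$. This set meets $\{g=1\}$ in measure at least $\frac14$.
\end{proof}

\begin{proposition}[Local Poincar\'e inequality]\label{prop:poincare}
For every $W>0$ and $g\in\Dom$,
\[ \min_{c\in\mathbb{R}}\int_{G_W}(g-c)^2\dd\mu\le C_W\,\En(g). \]
\end{proposition}
\begin{proof}
By density we may assume that $g$ is smooth on $X$, and after subtracting a constant, that $0$ is a $\mu$-median of $g$. For $k\in\mathbb{Z}$, let $\En_k$ be the part of the integral $\En(g)$ over $\{2^{k-1}<g<2^k\}$. Let $g_k$ equal $1$ where $g\le2^{k-1}$, equal $0$ where $g\ge2^k$, and be an affine function of $g$ in between. Then $\En(g_k)=4^{1-k}\En_k$. Applying Lemma~\ref{lem:capacity} to $g_k$ and $S_k=G_W\cap\{g\ge2^k\}$,
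\[ \int_{G_W}g_+^2\dd\mu\le\sum_k4^{k+1}\mu(S_k)\le64(W+M)\sum_k\En_k\le C_W\,\En(g_+). \]
Adding the same inequality for $-g$ proves the claim.
\end{proof}

\subsection{Equidistribution}\label{ssec:equi}

For $x\in U$, define $d_t(x):=\int|p_t(x,\cdot)-1|\dd\mu$, which is nonincreasing in $t$. We first pass from paths to loops.

\begin{lemma}[Closing the loop]\label{lem:close}
For $t>1$ and $x\in U$, $\err_t(x)\le1.1\,d_{t-1}(x)$.
\end{lemma}
\begin{proof}
Let $y=\Phi(x)$. By the semigroup property, symmetry of the kernel, \eqref{eq:sheets} and \eqref{eq:base},
\[ \frac1N\sum_{x'\in\Phi^{-1}(y)}|p_t(x,x')-1|\le\int|p_{t-1}(x,z)-1|\,q_1(\Phi(z),y)\dd\mu(z)\le1.1\,d_{t-1}(x). \]
So the vector $\frac1Np_t(x,\cdot)$ on the fiber is within $1.1\,d_{t-1}(x)$ of uniform in $\ell_1$. By \eqref{eq:Pi}, $\Pi_t(x,\cdot)$ is this vector rescaled to have sum $1$. Rescaling at most doubles the $\ell_1$ error, and total variation is half of the $\ell_1$ distance.
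\end{proof}

In the next two lemmas, we fix $\delta\in(0,\frac14]$ and set
\[ W=\frac{(n+1)\hh}{\delta}, \qquad B=X\setminus G_W, \qquad \beta_s(x)=P_s\one_B(x). \]
By \eqref{eq:markov}, $\mu(B)\le\delta$. The first lemma says that time spent in $B$ is the only obstruction to mixing.

\begin{lemma}[Entropy dissipation]\label{lem:entropy}
For $T>1$ and $x\in U$,
\[ d_T(x)\le6\sqrt{\frac{C_W\log(3N)}{2(T-1)}}+2\delta+\frac2{T-1}\int_1^T\beta_s(x)\dd s. \]
\end{lemma}
\begin{proof}
Let $u_s=p_s(x,\cdot)$ and $v_s=\sqrt{1+u_s}$. For $s\ge1$, \eqref{eq:sheets} and \eqref{eq:base} give $u_s\le1.1N$. The quantity $\int(1+u_s)\log(1+u_s)\dd\mu$ therefore lies in $[0,2\log(3N)]$. Its derivative in $s$ is $-4\En(v_s)$, so
\begin{equation}\label{eq:dissipation}
\int_1^T\En(v_s)\dd s\le\frac12\log(3N).
\end{equation}
Fix $s$. Let $c$ be the mean of $v_s$ on $G_W$, and let $\kappa=C_W\En(v_s)$. We have $\|v_s+c\|_{L^2(G_W)}\le2\|v_s\|_{L^2(\mu)}=2\sqrt2$. Proposition~\ref{prop:poincare} and Cauchy--Schwarz then give, with $c'=c^2-1$,
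\[ \int_{G_W}|u_s-c'|\dd\mu=\int_{G_W}|v_s-c|\,(v_s+c)\dd\mu\le3\sqrt\kappa. \]
Since $\int_{G_W}u_s\dd\mu=1-\beta_s(x)$, it follows that $|c'-1|\,\mu(G_W)\le3\sqrt\kappa+\beta_s(x)+\delta$. Also, $\int_B|u_s-1|\dd\mu\le\beta_s(x)+\delta$. Summing these three bounds,
\[ d_s(x)\le6\sqrt{C_W\En(v_s)}+2\beta_s(x)+2\delta. \]
We average over $s\in[1,T]$, using monotonicity of $d_s$, Jensen's inequality and \eqref{eq:dissipation}.
\end{proof}

\begin{lemma}[Time spent in $B$]\label{lem:occupation}
For every $y\in V$ and $s\ge1$, $\frac1N\sum_{x\in\Phi^{-1}(y)}\beta_s(x)\le1.1\,\delta$. Moreover, for every $T>0$,
\[ \int_0^T\!\!\int\beta_s\dd\sigma\dd s\le3W+3\delta T. \]
\end{lemma}
\begin{proof}
By \eqref{eq:sheets}, the first average equals $\int_Bq_s(\Phi(z),y)\dd\mu(z)$, which \eqref{eq:base} bounds by $1.1\,\delta$.

For the second claim, let $f=2$ on $B$ and $f=1-\frac{\mu(B)}{1-\mu(B)}$ on $G_W$. This is a probability density, and $\mu(B)\le\delta\le\frac14$ implies $\log f\ge(\log2)\one_B-2\delta$. Let $\psi$ be given by Lemma~\ref{lem:aux} with $S=G_W$. By Corollary~\ref{cor:source} and Lemma~\ref{lem:calculus}(3),
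\[ W+\hh\ge\int(P_T\psi-\psi)\dd\sigma\ge(\log2)\int_0^T\!\!\int\beta_s\dd\sigma\dd s-2\delta T. \]
The claim follows since $\hh\le W$ and $\frac2{\log2}\le3$.
\end{proof}

These lemmas combine into our main result.

\begin{theorem}\label{thm:main}
In the setting of Problem~\ref{prob:main}, let $\eps\in(0,1)$ and $t\ge Cn^2\hh\log(3N)/\eps^3$. Then
\[ \int\err_t(x)\dd\sigma(x)\le\eps, \qquad\text{and}\qquad \frac1N\sum_{x\in\Phi^{-1}(y)}\err_t(x)\le\eps \quad\text{for every } y\in V. \]
\end{theorem}
\begin{proof}
Take $\delta=\frac\eps{40}$ and $T=t-1\ge2$. Average Lemma~\ref{lem:entropy} over either starting distribution. By Lemma~\ref{lem:occupation}, the average of $d_T$ is at most
\[ 6\sqrt{\frac{C_W\log(3N)}{2(T-1)}}+\frac{6W}{T-1}+14\delta. \]
Both $W$ and $C_W$ are $O(n^2\hh/\eps)$, so for large $C$ the first two terms sum to at most $\frac\eps2$. The total is then at most $0.85\,\eps$, and Lemma~\ref{lem:close} completes the proof.
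\end{proof}

Using the uniform bound on $w$ instead gives a spectral gap, and with it a guarantee for every solution.

\begin{theorem}\label{thm:pointwise}
In the setting of Problem~\ref{prob:main}, the spectral gap $\lambda$ of $\Delta$ satisfies $\frac1\lambda\le Cn(n+N)\hh$. If $\eps\in(0,1)$ and $t\ge Cn(n+N)\hh\log\frac{3N}\eps$, then for all $y\in V$ and $x,x'\in\Phi^{-1}(y)$,
\[ \frac{1-\eps}N\le\Pi_t(x,x')\le\frac{1+\eps}N. \]
\end{theorem}
\begin{proof}
For $W=3nN\hh$ we have $G_W=X$, so Proposition~\ref{prop:poincare} gives $\frac1\lambda\le C_W=O(n(n+N)\hh)$. Since $p_1\le1.1N$,
\[ |p_t(x,x')-1|\le e^{-\lambda(t-2)}\,\|p_1(x,\cdot)-1\|_{L^2(\mu)}\,\|p_1(x',\cdot)-1\|_{L^2(\mu)}\le1.1Ne^{-\lambda(t-2)}\le\frac\eps3. \]
By \eqref{eq:sheets}, also $|q_t(y,y)-1|\le\frac\eps3$. The claim follows from \eqref{eq:Pi}.
\end{proof}

\section{Applications}\label{sec:apps}

Problem~\ref{prob:main} includes the usual families with free coefficients. Consider the system $\sum_ja_{ij}f_{ij}(z)=c_i$ for $1\le i\le k$, in unknowns $z\in\C^k$. Here the $f_{ij}$ are fixed integer polynomials and $(a,c)$ is the parameter. If the generic system has an isolated solution, then $(z,a)\mapsto(c,a)$ is a dominant polynomial map whose fibers are the solution sets. Its homogenization has degree $D=1+\max_{i,j}\deg f_{ij}$, and $\hh$ is polynomial in $D$, the number of parameters and the bit size. Taking the $f_{ij}$ to be monomials gives sparse systems.

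\subsection{A solver with a stopping rule}

To \emph{track} a solution along a loop means to compute the endpoint of its lift. Algorithm~\ref{alg:solve} stops after a run of loops that find nothing new, and does not need to know $N$.

\begin{algorithm}[ht]
\caption{$\texttt{MonodromySolve}(F,\eps)$}\label{alg:solve}
\begin{algorithmic}[1]
\State $t\gets Cn^2\hh\log(3D^n)/\eps^3$
\State Sample $x\sim\sigma$, and set $y\gets\Phi(x)$, $S\gets\{x\}$, $r\gets0$
\While{$r<\frac1\eps\log(2|S|^2/\eps)$}
\State Track $x$ along a fresh Brownian loop of duration $t$ at $y$, obtaining $x'$
\State \textbf{if} $x'\in S$ \textbf{then} $r\gets r+1$ \textbf{else} $S\gets S\cup\{x'\}$, $r\gets0$
\EndWhile
\State \Return $(y,S)$
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:solve}
For $\eps\in(0,1)$, Algorithm~\ref{alg:solve} tracks at most $N\lceil\frac1\eps\log\frac{2N^2}\eps\rceil$ paths, and returns $S\subset\Phi^{-1}(y)$ with $\mathbb{E}|S|\ge(1-3\eps)N$.
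\end{corollary}
\begin{proof}
The set $S$ takes at most $N$ different sizes, and the counter bounds the number of loops at each size. For the second claim, condition on $x$. If $|S|=j$ and $\Pi_t(x,S)<1-\eps$, then the algorithm stops at this size with probability at most $\frac\eps{2j^2}$. Summing over $j$, the output has $\Pi_t(x,S)\ge1-\eps$ with probability at least $1-\eps$. In that case $|S|\ge(1-\eps-\err_t(x))N$. Now average over $x$ and apply Theorem~\ref{thm:main}, using $N\le D^n$.
\end{proof}

Longer loops find every solution from any seed. Take $t$ as in Theorem~\ref{thm:pointwise} with $\eps=\frac12$. By a union bound, $\lceil2N\log\frac N\delta\rceil$ independent loops then reach all $N$ solutions with probability at least $1-\delta$.

\subsection{Testing identifiability}

Suppose that every fiber over $V$ is divided into known classes of equal size. For instance, the classes may be single points, or the orbits under reordering the summands of a tensor decomposition. We call the family \emph{generically identifiable} if there is only one class. With single points as classes, this says that $\Phi$ is birational.

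\begin{corollary}\label{cor:identify}
Sample $x\sim\sigma$ and track it along one Brownian loop of duration $Cn^2\hh\log(3D^n)$. If the family is generically identifiable, the endpoint lies in the class of $x$. Otherwise, it lies in a different class with probability at least $\frac14$.
\end{corollary}
\begin{proof}
If there are at least two classes, a uniform solution lies outside the class of $x$ with probability at least $\frac12$. Apply Theorem~\ref{thm:main} with $\eps=\frac14$.
\end{proof}

Repeating the test with $O(\log\frac1\delta)$ independent seeds reduces its one-sided error to $\delta$.

\section{Conclusion}\label{sec:conclusion}

We have replaced the uniformity assumption for a single tracked solution by a theorem, and have identified the sense in which it fails. Several questions remain.

\paragraph{The cost of tracking.} A Brownian loop is almost surely homotopic in $V$ to all of its sufficiently fine polygonal interpolations, but we do not bound the number of segments needed. Our results therefore do not give a polynomial-time sampler. It would be valuable to find loops that mix equally well and stay away from poorly conditioned regions.

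\paragraph{Triangular loops.} The example $z+\eta/z=y$ indicates that random triangles cannot match our worst-case bounds. Whether they mix on natural families, such as sparse systems, is open.

\paragraph{Several solutions at once.} We do not claim that a loop induces a uniform permutation, since the monodromy group may be a proper subgroup of the symmetric group. The joint law of several endpoints is governed by fiber powers of $\Phi$. These need not be rational varieties, so Corollary~\ref{cor:source} has no direct analog there.

\appendix
\section{A lower bound for pointwise mixing}\label{app:lb}

We show that the duration in Theorem~\ref{thm:pointwise} is optimal up to factors polynomial in $n$ and $\log N$. The example is a variant of the repeated-squaring systems of Masser and Philippon from the effective Nullstellensatz (see \cite{Bro87}). For an integer $a\ge2n+2$, let
\begin{equation}\label{eq:example}
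F_0=x_0(ax_1-x_0), \qquad F_j=x_j^2-x_{j+1}x_0\quad(1\le j<n), \qquad F_n=x_n^2.
\end{equation}

\begin{proposition}\label{prop:lb}
The map \eqref{eq:example} has $N=2^n$. There is $x\in U$ such that $\Pi_t(x,x)\ge\frac1{18(n+1)}$ for all $1\le t\le\frac{N\hh}{8n}$.
\end{proposition}
\begin{proof}
If $F(x)=0$, then $x_n,\ldots,x_1,x_0$ vanish in turn. So $\Phi$ is a morphism with $N=2^n$, and we may take $X=\Pn$. We have $\|F\|_1\le2a$, and hence $\hh\le4\log a$.

The function $\psi=-\rho\ge0$ is smooth and normalized, because $\omega+dd^c\psi=2\omega_0$. Thus $\int\psi\dd\mu\le(n+1)\hh$ by Proposition~\ref{prop:majorant}. At the point $(1,a^{-1},a^{-2},a^{-4},\ldots,a^{-2^{n-1}})$, only $F_n$ is nonzero, and $|F|=a^{-N}$. Since $A\ge1$,
\[ R:=\max\psi\ge N\log a\ge\frac{N\hh}4. \]
Choose $x\in U$ with $\psi(x)\ge\frac34R$, and let $s=\frac t2\le\frac R{4n}$. Lemma~\ref{lem:calculus}(3) with $b=-n$, together with continuity on $U$, gives $P_s\psi(x)\ge\frac R2$. By Cauchy--Schwarz,
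\[ \frac{R^2}4\le p_t(x,x)\int\psi^2\dd\mu\le p_t(x,x)\,R\,(n+1)\hh. \]
Therefore $p_t(x,x)\ge\frac N{16(n+1)}$, and the claim follows from \eqref{eq:base} and \eqref{eq:Pi}.
\end{proof}

\end{document}
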